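\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Db}{{\bar D}}
\newcommand{\bv}{\mathbf{v}}
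\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\git}{/\!/}

\title[Potentially Semi-Stable Pseudodeformation Rings]{Potentially Semi-Stable Pseudodeformation Rings Have Cohen-Macaulay Generic Fibers}
\author{Claude}
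\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generic fibers of the potentially semi-stable pseudodeformation rings of a $p$-adic local field. Wang-Erickson proved that they are reduced, and that their potentially crystalline analogues are pseudo-rational. We prove that they are Cohen-Macaulay, for every residual pseudorepresentation, every type, and every bound on the monodromy operator. Their normalizations are also Cohen-Macaulay, and they are pseudo-rational at every point where they are normal. An example shows that their normalizations need not be pseudo-rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $K/\bQ_p$ be a finite extension, and let $\Db$ be a $d$-dimensional pseudorepresentation of $G_K$ over a finite field of characteristic $p$, with universal deformation ring $R_\Db$ \cite{Che14}. Wang-Erickson \cite{WE18} organized the representations lying over $\Db$ into an algebraic stack of finite type over $R_\Db$. He extended Kisin's potentially semi-stable loci \cite{Kis08} to this stack and descended them to $R_\Db$. For a Galois type $\tau$ and a Hodge type $\bv$, the outcome is a quotient $R^{\tau,\bv}$ of $R_\Db[1/p]$ whose closed points are the semi-simple potentially semi-stable representations of type $(\tau,\bv)$. For $\Db$ with multiplicities, the construction depended on a formal GAGA statement. This has since been supplied by A'Campo, Hevesi, Thorne and Whitmore \cite[\S3]{AHTW26}.

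The concluding theorem \cite[Thm.~C]{WE18} asserts that $R^{\tau,\bv}$ is reduced, and that its potentially \emph{crystalline} analogue is pseudo-rational, hence normal and Cohen-Macaulay. The second assertion holds because that ring is the ring of invariants of a regular ring. In the semi-stable case, the space of framed representations is a local complete intersection whose components meet and can be singular \cite{Bel16,Fun23}. The invariants of a complete intersection are not Cohen-Macaulay in general, and we know of no earlier general result on the depth of $R^{\tau,\bv}$ at reducible points.

This paper determines what remains of that theorem without the crystalline hypothesis. For a partition $\mu$ of $d$, let $\cN_\mu$ be the closure of the nilpotent orbit of Jordan type $\mu$. Let $R^{\tau,\bv,\mu}$ be the reduced quotient of $R^{\tau,\bv}$ on which the monodromy operator lies in $\cN_\mu$ (\S\ref{subsec:rings}). The partition $(d)$ gives $R^{\tau,\bv}$ itself, and $(1^d)$ gives the potentially crystalline ring.

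\begin{thmA}[\S\ref{subsec:CM}]
For all $K$, $\Db$, $\tau$, $\bv$ and $\mu$, the ring $R^{\tau,\bv,\mu}$ is Cohen-Macaulay. In particular, the potentially semi-stable pseudodeformation ring $R^{\tau,\bv}$ is Cohen-Macaulay.
\end{thmA}

To describe finer properties, let $x$ be a closed point. After enlarging the coefficient field $E$, write the associated representation as $V=\bigoplus_i V_i^{m_i}$, with the $V_i$ distinct and absolutely irreducible. Put
\[
a_{ij}=\dim_E D_{\mathrm{dR}}(\Hom(V_i,V_j))/\Fil^0,
\]
and draw an arrow $i\to j$ when $a_{ij}>0$. We call the strongly connected components of this graph the \emph{blocks} of $x$. A block is \emph{trivial} if it consists of one vertex $i$ with $a_{ii}=0$. For a block $b$, put $V_b=\bigoplus_{i\in b}V_i^{m_i}$.

\begin{thmB}[\S\S\ref{subsec:CM}--\ref{subsec:normal}]
Let $R=R^{\tau,\bv,\mu}$ and let $x$ be a closed point of $\Spec R$.
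\begin{enumerate}
\item The normalization of $R$ is Cohen-Macaulay.
\item The dimension of $R_x$ is a sum over the blocks of $x$. A trivial block $\{i\}$ contributes $m_i$, and any other block $b$ contributes $1+\sum_{i,j\in b}m_im_ja_{ij}$.
\item $R_x$ is pseudo-rational if and only if it is normal. For $\mu=(1^d)$ these conditions always hold. For $\mu=(d)$ they hold if and only if
\[
\Hom_{\WD}\bigl(\WD(V_b),\WD(V_b)(1)\bigr)=0\quad\text{for every block } b.
\]
\end{enumerate}
\end{thmB}

Here $\WD$ denotes the associated Weil-Deligne representation. The condition in (3) is Allen's smoothness criterion for deformation rings \cite{All16}, applied one block at a time. The case $\mu=(1^d)$ of (3) recovers \cite[Thm.~C(2)]{WE18}.

It is natural to hope that the failure of normality is the only obstruction to pseudo-rationality. This is false.

\begin{thmC}[\S\ref{subsec:example}]
For every $p$, there are $\Db$ and $\bv$, with $K=\bQ_p$, $d=72$ and $\tau$ trivial, such that the normalization of $R^{\tau,\bv}$ is not pseudo-rational.
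\end{thmC}

Thus Theorem B(1) cannot be obtained by normalizing the framed space and applying Boutot's theorem \cite{Bou87}. We do not claim that $72$ is minimal. Like the ring-theoretic assertions of \cite[Thm.~C]{WE18}, all of our results concern generic fibers only.

\subsection{Summary Outline}
Section 2 gives a condition on weights under which taking invariants commutes with Grothendieck duality. It is a version, for varieties projective over an affine variety, of Van den Bergh's criterion for modules of covariants \cite{VdB91}. We deduce it from Teleman's quantization theorem.

Section 3 concerns the scheme that models deformations of Weil-Deligne representations. We express the sheaves we need as direct images of Koszul complexes of logarithmic forms, because the weights of such complexes can be read off. These complexes appear, for log homogeneous varieties, in \cite{Bri09}. The method of bounding both a Koszul complex and its dual comes from the proof by Bezrukavnikov and Riche that the components of the Grothendieck-Steinberg variety are Cohen-Macaulay \cite[\S2]{BR12}.

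In Section 4 we build on \cite[\S3]{Kis08} to identify the completed local rings of $R$ with those of explicit GIT quotients. Section 5 combines these ingredients. The Weil-Deligne directions satisfy the inequality of Section 2 only weakly. On each non-trivial block, the deformations of the Hodge filtration make it strict.

All rings whose singularities we discuss are excellent $\bQ$-algebras with dualizing complexes. For these, pseudo-rational means having rational singularities \cite{LT81}. The properties in Theorems A, B and C, and the formation of normalizations, are compatible with completion, with smooth morphisms, and with extension of the coefficient field. We use this without further comment. Sections 2 and 3 take place over $\bC$.

\section{Duality for Modules of Invariants}

Write $\bD$ for Grothendieck duality, normalized so that $\bD\cO=\omega[n]$ on a smooth variety of dimension $n$. A coherent sheaf $\cM$ is \emph{Cohen-Macaulay of pure dimension $n$} if and only if $\bD\cM$ is concentrated in degree $-n$; we allow $\cM=0$. If a cocharacter $\lambda$ acts on a vector space $U$, let $\wt^+_\lambda(U)$ be the sum of its positive weights.

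Let $H$ be a connected reductive group with Lie algebra $\fh$. Let $\pi:Y\to S$ be a projective morphism of $H$-varieties, with $S$ affine and $Y$ smooth and equi-dimensional.

\begin{defn}
An equivariant vector bundle $\cF$ on $Y$ is \emph{small} if
\begin{equation}\label{eq:small}
m+\wt^+_\lambda(T_yY)>\wt^+_\lambda(\fh)
\end{equation}
for every non-trivial $\lambda:\bG_m\to H$, every $y\in Y^\lambda$, and every weight $m$ of $\lambda$ on the fiber of $\cF$ at $y$.
\end{defn}

If $\cF$ is small, then so is $\cF^\vee\otimes\omega_Y$. Indeed, \eqref{eq:small} for this bundle and $\lambda$ is \eqref{eq:small} for $\cF$ and $\lambda^{-1}$.

We use the following case of the quantization theorem.

\begin{thm}[{\cite[\S2]{Tel00}, \cite[Thm.~3.29]{HL15}}]\label{thm:quant}
If $\cF$ is small, then for any equivariant ample line bundle on $Y$, restriction to the semi-stable locus is an isomorphism $R\Gamma(Y,\cF)^H\to R\Gamma(Y^{ss},\cF)^H$.
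\end{thm}

To match the hypotheses, orient the cocharacter $\lambda$ of a Kempf-Ness stratum so that the normal bundle has positive weights. The determinant of the normal bundle then has weight $\wt^+_\lambda(T_yY)-\wt^+_\lambda(\fh)$. So \eqref{eq:small} is the usual condition ensuring that local cohomology along the stratum has no invariants.

\begin{prop}\label{prop:duality}
Let $\cF$ be a bounded equivariant complex of small bundles and put $\cM=R\pi_*\cF$. Then, on $S\git H$,
\[
\bD(\cM^H)\cong(\bD\cM)^H[-\dim H].
\]
In particular, if $\cM$ is a Cohen-Macaulay sheaf of pure dimension $n$, then $\cM^H$ is Cohen-Macaulay of pure dimension $n-\dim H$.
\end{prop}

\begin{proof}
Choose a maximal torus and a Borel subgroup $T\subset B\subset H$, and put $Y'=Y\times H/B$. Polarize $Y'$ by $\cL\boxtimes\cL_\chi$, where $\cL$ is equivariant and ample on $Y$ and $\cL_\chi$ is the ample bundle attached to a regular dominant character $\chi$ of $T$.

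For general $\chi$, all semi-stable points have finite stabilizers. To see this, suppose that one does not. Then some closed orbit in $Y'^{ss}$ has a reductive stabilizer of positive dimension. Hence there is a semi-stable point $(y,u)$ whose stabilizer in $T$ has non-trivial identity component $T'$. This torus acts trivially on the fiber of the polarization. There are finitely many possibilities for $T'$ and for its character on the fiber of $\cL$. Its character on the fiber of $\cL_\chi$ is, up to sign, the restriction of a Weyl conjugate of $\chi$. So $\chi$ lies in a fixed finite union of proper affine subspaces, which we may avoid.

For such $\chi$, the stack $\cY=[Y'^{ss}/H]$ is smooth, Deligne-Mumford, and proper over $S\git H$. Its canonical bundle is given by $\omega_{Y'}$, as $\det\fh$ is trivial. Pushforward from $\cY$ to $S\git H$ commutes with duality: it is the pushforward to the coarse space, which is locally a quotient by a finite group, followed by a projective pushforward.

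The pullback of a small bundle to $Y'$ is small. We may therefore apply Theorem \ref{thm:quant} on $Y'$ to the terms of $\cF$ and of $\cF^\vee\otimes\omega_{Y'}$. Since $R\Gamma(H/B,\cO)=\bC$ and $R\Gamma(H/B,\omega)=\bC[-\dim H/B]$, we get
\[
R\Gamma(\cY,\cF)\cong\cM^H,\qquad
R\Gamma(\cY,\cF^\vee\otimes\omega_\cY)\cong R\Gamma(Y,\cF^\vee\otimes\omega_Y)^H[-\dim H/B].
\]
Now use duality on $\cY$ and on $Y$, and $\dim\cY=\dim Y+\dim H/B-\dim H$.
\end{proof}

\section{Moduli of Commuting Graded Operators}

\subsection{Background and Notation}\label{subsec:C}
Let $M=\bigoplus_{i\in\mathbb Z}M_i$ be a finite-dimensional graded vector space. Put
\[
G=\prod_i\GL(M_i),\qquad \fg=\Lie G,\qquad \fe=\prod_i\Hom(M_i,M_{i+1}),\qquad c=\dim G,
\]
and let $C\subset\fg\times\fe$ be the scheme of pairs $(X,N)$ with $[X,N]=0$. Since some $M_i$ may vanish, a product of such data is again of this form.

We regard $N\in\fe$ as a representation of a linearly oriented quiver, and recall some standard facts. The indecomposable representations are indexed by intervals. Thus $G$ has finitely many orbits on $\fe$, and they are distinguished by the ranks of the maps $N^k|_{M_j}$. The normal space to the orbit of $N$ is $\Ext^1(N,N)$. It vanishes if $N$ is indecomposable. If $N$ has two indecomposable summands, it has dimension at most $1$, and when it is non-zero the scalars on either summand act non-trivially on it.

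Over an orbit $O$, the scheme $C$ is a vector bundle with fiber $\End(N)$ and total dimension $c$. Let $C_O$ be its closure and $\widetilde C_O$ the normalization of $C_O$. It follows that $C$ is a complete intersection with irreducible components $C_O$. The cokernel of the differential of the equations at $(X,N)$ is the cokernel of $\ad X$ on $\Ext^1(N,N)$. It vanishes when $X$ acts on the indecomposable summands by distinct scalars. So $C$ is generically reduced, hence reduced. For a closed $G$-stable subset $\Xi\subset\fe$, let $C_\Xi=\bigcup_{O\subset\Xi}C_O$ be its reduced preimage in $C$.

\subsection{A Vanishing Theorem for Logarithmic Forms}
Let $j:U\to P$ be an immersion of smooth varieties. Extend it to a projective morphism $\pi:Y\to P$, where $Y$ is smooth and $\Delta=Y\smallsetminus U$ is a simple normal crossing divisor. Put
\[
\Omega^a_*(U)=R\pi_*\Omega^a_Y(\log\Delta),\qquad
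\Omega^a_!(U)=R\pi_*\bigl(\Omega^a_Y(\log\Delta)(-\Delta)\bigr).
\]
In Saito's theory \cite{Sai90}, these are $\mathrm{gr}^F_{-a}\mathrm{DR}(-)[a]$ applied to $j_*\bQ_U$ and $j_!\bQ_U$. They are therefore independent of $Y$ and have the following properties.
\begin{enumerate}
\item[(a)] If $U'\subset U$ is closed and smooth of codimension $k$, there are exact triangles
\[
\Omega^a_!(U\smallsetminus U')\to\Omega^a_!(U)\to\Omega^a_!(U'),\qquad
\Omega^{a-k}_*(U')[-k]\to\Omega^a_*(U)\to\Omega^a_*(U\smallsetminus U').
\]
\item[(b)] If $U$ is affine of dimension $n$, both complexes lie in degrees $\le n-a$. This is because $j_*\bQ_U[n]$ and $j_!\bQ_U[n]$ are then perverse.
\end{enumerate}

Say that $U\subset P$ \emph{satisfies \textup{(V)}} if $\Omega^a_*(U)$ and $\Omega^a_!(U)$ lie in degrees $\le a$ for all $a$. This condition is local on $P$ and is unaffected by closed immersions of $P$. By the K\"unneth formula, it is also unaffected by multiplying $U$ and $P$ by a non-empty smooth variety.

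\begin{lem}\label{lem:schubert}
Every Schubert cell in the flag variety $\cB$ of $\GL_r$ satisfies \textup{(V)}.
\end{lem}

\begin{proof}
Let $w=s_1\cdots s_n$ be a reduced expression. Let $Y\subset\cB^{n+1}$ be the variety of sequences $(F_0,\dots,F_n)$ such that $F_{i-1}$ and $F_i$ are equal or in relative position $s_i$. Let $\Delta$ be the union of the divisors $F_{i-1}=F_i$, and let $\pi=(p_0,p_n):Y\to\cB^2$. Via $p_0$, respectively $p_n$, the map $\pi$ is a locally trivial family of Bott-Samelson compactifications of the cell of $w$, respectively $w^{-1}$. Let $\cT_0$ and $\cT_n$ be the logarithmic tangent bundles relative to $p_0$ and $p_n$.

We claim that $\cT_0^\vee\cong\cT_n$. Granting this,
\[
\textstyle\bigwedge^a\cT_0^\vee\cong\bigwedge^{n-a}\cT_n^\vee\otimes\det\cT_n .
\]
The bundle $\det\cT_n$ is pulled back along $\pi$, by the formula for the canonical bundle of a Bott-Samelson variety \cite[Prop.~2.2.2]{BK05}. Property (b) for the fibers of $p_n$ then shows that $R^q\pi_*$ kills $\bigwedge^a\cT_0^\vee$ and $\bigwedge^a\cT_0^\vee\otimes\cO(-\Delta)$ for $q>a$. This is (V) for the fibers of $p_0$.

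To prove the claim we use Lagrangian subalgebras of the kind studied in \cite{EL06}. Give $\gl_r\oplus\bC^r$ the symmetric form $\mathrm{tr}(xx')-\sum_k t_kt'_k$. Let $\fb_i\subset\gl_r$ be the stabilizer of $F_i$, and let $\delta_i:\fb_i\to\bC^r$ record the eigenvalues on the graded pieces. Then
\[
\fl_i=\{(x,\ s_1\cdots s_i\,\delta_i(x)) : x\in\fb_i\}
\]
is Lagrangian. Put $\fk_i=\fl_{i-1}\cap\fl_i$. If $F_{i-1}\ne F_i$, then $\fk_i$ projects isomorphically to $\fb_{i-1}\cap\fb_i$. If $F_{i-1}=F_i$, it projects isomorphically to the kernel in $\fb_i$ of the simple root of $s_i$. In both cases the image is the kernel of the map from $\gl_r$ to the logarithmic tangent space of the variety of pairs $(F_{i-1},F_i)$. Counting dimensions, that space is $\gl_r/\fk_i$.

A logarithmic tangent vector to $Y$ is thus a tuple $(\xi_i)\in\prod_{i=1}^n\gl_r/\fk_i$ with $\xi_{i+1}-\xi_i\in\fb_i$. It lies in $\cT_0$ if $\xi_1\in\fb_0$, and in $\cT_n$ if $\xi_n\in\fb_n$. Taking successive differences gives
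\begin{align*}
\cT_0&=\textstyle\bigoplus_{i=0}^{n-1}\fl_i\ \big/\ \{(x_i): x_0+\dots+x_{i-1}\in\fk_i\text{ for }1\le i\le n\},\\
\cT_n&=\textstyle\bigoplus_{j=1}^{n}\fl_j\ \big/\ \{(y_j): y_j+\dots+y_n\in\fk_j\text{ for }1\le j\le n\}.
\end{align*}
Pair the two direct sums by $\sum_{i<j}(x_i,y_j)$. As $\fl_j$ is Lagrangian, $(x_i)$ lies in the left kernel if and only if $x_0+\dots+x_{j-1}\in\fl_j$ for all $j$. In that case each such sum also lies in $\fl_{j-1}$, because the preceding sum and $x_{j-1}$ do. So the left kernel is exactly the subspace in the first line. By symmetry, the right kernel is the subspace in the second line. This proves the claim.
\end{proof}

\begin{prop}\label{prop:V}
Every $G$-orbit $O\subset\fe$ satisfies \textup{(V)}.
\end{prop}

\begin{proof}
We use Zelevinsky's embedding \cite{Zel85}. Let $Q\subset\GL(M)$ be the stabilizer of the flag $(M_{\le i})_i$, and let $U^+=1+\End(M)_{>0}$ be the opposite unipotent radical. For $N\in O$, let $U=Q(1+N)Q$. This is a smooth union of Bruhat cells, each of which satisfies (V) by Lemma \ref{lem:schubert}. Removing one closed cell at a time and using (a), we see that $U$ satisfies (V).

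Every $g\in U$ satisfies $gM_{\le i}\subset M_{\le i+1}$, so $U\cap U^+\subset1+\fe$. For $j\le i$,
\[
\dim\bigl(M_{\le i}\cap(1+N)^{-1}M_{\le j}\bigr)=\dim M_{<j}+\dim\ker(N^{i-j+1}|_{M_j}),
\]
and the left side depends only on the double coset. Hence $U\cap U^+=1+O$. The intersection of $U$ with the open cell $U^+\times Q$ is therefore $(1+O)\times Q$, and $O$ satisfies (V).
\end{proof}

\subsection{Logarithmic Koszul Complexes}\label{subsec:koszul}
Fix an orbit $O$, and choose $\pi:Y\to\fe$ and $\Delta=Y\smallsetminus O$ as above, $G$-equivariantly. We also write $\pi$ for the map $\fg\times Y\to\fg\times\fe$. The action gives a section $\sigma$ of $T_Y(-\log\Delta)$ over $\fg\times Y$. Let $\cZ$ be its zero scheme and let $\cK$ be its Koszul complex, which has $\Omega^a_Y(\log\Delta)$ in degree $-a$. Then $\cZ$ maps to $C$, and coincides with $C$ over $O$.

\begin{lem}\label{lem:transverse}
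There is a $G$-stable open $C^\circ\subset C$, with complement of codimension at least $2$, whose preimage $\cZ^\circ\subset\cZ$ is smooth of dimension $c$. Moreover, $\Delta$ cuts out a smooth divisor on $\cZ^\circ$.
\end{lem}

\begin{proof}
Suppose that $N$ has $r$ indecomposable summands. The semi-simple quotient of $\End(N)$ is a product of matrix algebras whose sizes add up to $r$. So the $X\in\End(N)$ with at most $r-2$ distinct eigenvalues form a subset of codimension at least $2$. Let $C^\circ$ be the complement of the closure of the set of all such pairs. For $(X,N)\in C^\circ$, every generalized eigenspace of $X$ is indecomposable, except possibly for one which has two summands.

Let $(X,y)\in\cZ$ lie over $(X,N)\in C^\circ$. We may assume $y\in\Delta$. Consider the subgroup of $G$ that fixes $y$ and acts trivially on the normal lines of the components of $\Delta$ at $y$. The equation $\sigma=0$ says that $X$ lies in its Lie algebra. Hence this subgroup contains the smallest torus $T$ whose Lie algebra contains the semi-simple part of $X$. It follows that the component $Y_0$ of $Y^T$ through $y$ is transverse at $y$ to the strata of $\Delta$, and that
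\[
T_yY(-\log\Delta)^T=T_yY_0(-\log\Delta).
\]

Let $G^T$ be the centralizer of $T$. By the choice of $C^\circ$, the orbit $G^TN$ has codimension at most $1$ in $\fe^T$. The irreducible closed set $\pi(Y_0)\subset\fe^T$ contains this orbit and meets $O$, whereas the closure of $G^TN$ does not meet $O$. So the codimension is exactly $1$, and $Y_0\to\fe^T$ is proper and birational. It is an isomorphism in codimension $1$, hence over a neighborhood of $N$ by equivariance. There it identifies $\Delta\cap Y_0$ with $G^TN$. The stabilizer of $N$ in $G^T$ acts non-trivially on the normal line to this orbit (\S\ref{subsec:C}). Therefore
\begin{equation}\label{eq:onto}
\fg^T\longrightarrow T_yY_0(-\log\Delta)\quad\text{is surjective.}
\end{equation}

The image of $d\sigma$ at $(X,y)$ contains the image of $\fg$. Differentiating along logarithmic vector fields, we see that it also contains the image of the action of $X$ on $T_yY(-\log\Delta)$. This action is invertible on the non-trivial weight spaces of $T$. With \eqref{eq:onto}, this shows that $d\sigma$ is surjective, so $\cZ$ is smooth of dimension $c$ at $(X,y)$. Finally, \eqref{eq:onto} shows that $\cZ$ contains a vector bundle over a neighborhood of $y$ in $Y_0$, passing through $(X,y)$. The equation of $\Delta$ has non-zero differential on this bundle, hence on $\cZ$.
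\end{proof}

\begin{prop}\label{prop:koszul}
\leavevmode
\begin{enumerate}
\item The complexes $R\pi_*\cK$ and $\omega_O:=R\pi_*(\cK(-\Delta))$ are Cohen-Macaulay sheaves of pure dimension $c$, and $R\pi_*\cK\cong\cO_{\widetilde C_O}$ equivariantly.
\item For any closed $G$-stable $\Xi\subset\fe$, the sheaf $\cO_{C_\Xi}$ has a $G$-stable filtration with graded pieces $\omega_O$, for $O\subset\Xi$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:V}, both complexes lie in degrees $\le0$. Both are supported on $C$, which has dimension $c$, so their duals lie in degrees $\ge-c$. Since $\det\Omega^1_Y(\log\Delta)=\omega_Y(\Delta)$, we have $\bD\cK\cong\cK(-\Delta)[c]$. Thus $\bD(-)[-c]$ exchanges the two complexes. They are therefore sheaves, and are Cohen-Macaulay of pure dimension $c$. In particular, each is the direct image of its restriction to $C^\circ$.

By Lemma \ref{lem:transverse}, these restrictions are $\pi_*\cO_{\cZ^\circ}$ and $\pi_*\cO_{\cZ^\circ}(-\Delta)$, and $\cZ^\circ$ is a resolution of $C_O\cap C^\circ$. So $R\pi_*\cK$ agrees with $\cO_{\widetilde C_O}$ on $C^\circ$, hence everywhere. This proves (1).

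For (2), number all the orbits so that each $\Xi_k=O_1\cup\dots\cup O_k$ is closed and $\Xi$ is one of these sets. Let $I_k$ be the kernel of $\cO_{C_{\Xi_k}}\to\cO_{C_{\Xi_{k-1}}}$. A section of $I_k$ is determined by its pullback to the variety $\cZ^\circ$ attached to $O_k$, and this pullback vanishes on the reduced divisor $\Delta$. We obtain equivariant injections $I_k\to\omega_{O_k}$.

These maps respect the gradings by degree in $X$ and by degree in $N$; the latter comes from a cocharacter of $G$. The additivity of the equivariant motivic Chern class \cite[\S2]{FRW21} says that
\[
\textstyle\sum_O\,[\Omega^a_!(O)]=[\Omega^a_\fe]\quad\text{in }K^G(\fe),\text{ for all }a.
\]
Hence the sum of the Hilbert series of the $\omega_O$ is the Hilbert series of the Koszul complex of $[X,N]$ on $\fg\times\fe$. This is the Hilbert series of $\cO_C$. Since $C$ is reduced, it is also the sum of the Hilbert series of the $I_k$. So each injection is an isomorphism.
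\end{proof}

\subsection{A Component without Rational Singularities}

\begin{prop}\label{prop:nonrational}
Let $M_i=\bC^8$ for $1\le i\le9$, let the other $M_i$ vanish, and let $O$ be the open orbit. Then $\widetilde C_O$ has a non-rational singularity at a point over $(0,0)$.
\end{prop}

\begin{proof}
On $O$, every component $N_i:M_i\to M_{i+1}$, $1\le i\le 8$, is invertible. Put $g_1=1$ and $g_i=N_{i-1}\cdots N_1$. Then $(X_1,g_2,\dots,g_9)$ are coordinates on $C$ over $O$, with $N_i=g_{i+1}g_i^{-1}$ and $X_i=g_iX_1g_i^{-1}$.

Adjunction gives $\omega_{\cZ^\circ}\cong\cO(-\Delta)$, so there is a $G$-invariant rational top form $\Theta$ on $\cZ^\circ$ with divisor $-\Delta$. An invariant unit on a vector bundle over $O$ is constant. So, up to a scalar,
\[
\Theta=dX_1\wedge\bigwedge_{i=2}^9\frac{dg_i}{\det(g_i)^8}.
\]
The function $\det g_9=\prod_i\det N_i$ vanishes on $\Delta$. Hence $\theta=\det(g_9)\Theta$ is regular in codimension $1$ on $\widetilde C_O$. If $\widetilde C_O$ had rational singularities, $\theta$ would be regular on a resolution. Its pullback along any dominant morphism from a smooth variety to $C_O$ would then be regular, since such a morphism lifts to the resolution in codimension $1$.

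Let $P$ be the variety of tuples $(X',(a_i,b_i,c_i,e_i)_{2\le i\le9})$, with $X'\in\gl_8$, $a_i,e_i\in\GL_4$ and $b_i,c_i\in\gl_4$. For $t\ne0$, put
\[
h_i=\begin{pmatrix}a_i&b_i\\ c_i&c_ia_i^{-1}b_i+te_i\end{pmatrix},\qquad
g_i=t^{i-2}h_i,\qquad X_1=tX'.
\]
The matrices $h_i$ and $th_i^{-1}$ are regular at $t=0$. So are $N_1=h_2$ and, for $i\ge2$, the matrices $N_i=h_{i+1}(th_i^{-1})$ and $X_i=h_iX'(th_i^{-1})$. We have thus defined a dominant morphism $P\times\bA^1\to C_O$.

We compute the pullback of $\theta$ modulo $dt$, in terms of a generator of $\omega_P$. Each $\det h_i$ is $t^4$ times a unit. The factor $dX_1$ contributes $t^{64}$. Each of the eight forms $dg_i/\det(g_i)^8=dh_i/\det(h_i)^8$ contributes $t^{16-32}$. The factor $\det g_9$ contributes $t^{56+4}$. The total exponent is
\[
64-8\cdot16+60=-4,
\]
so the pullback has a pole. The non-rational locus of $\widetilde C_O$ is therefore non-empty. Its image in $C_O$ is closed and stable under scaling, so it contains the origin.
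\end{proof}

\section{Local Models for Pseudodeformation Rings}

\subsection{Rings with Bounded Monodromy}\label{subsec:rings}
We take coefficients in a finite extension $E/\bQ_p$, which we enlarge as needed. Let $L/K$ be a finite Galois extension on whose inertia group $\tau$ is trivial.

We use the following results of \cite[Thm.~A, \S6.4, \S7.1]{WE18}, which hold for every $\Db$ by formal GAGA \cite[\S3]{AHTW26}. There is a reduced, finitely generated $R_\Db[1/p]$-algebra $A$ with an action of $\GL_d$. Its points in a finite $E$-algebra are the framed potentially semi-stable representations of type $(\tau,\bv)$ with residual pseudorepresentation $\Db$. The ring $A^{\GL_d}$ is the quotient $R^{\tau,\bv}$ of $R_\Db[1/p]$. The closed orbit over a closed point is that of the associated semi-simple representation.

The generic fiber of the formal family of framed representations carries a family of $(\varphi,N)$-modules attached to the restriction to $G_L$ \cite[\S6.1]{WE18}. The condition $N\in\cN_\mu$ is closed and independent of the framing. It therefore algebraizes to a $\GL_d$-stable closed subscheme of $\Spec A$, exactly as the condition $N=0$ does in \cite[\S\S6.3--6.4]{WE18}. Let $A^\mu$ be the reduced coordinate ring of this subscheme, and define
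\[
R=R^{\tau,\bv,\mu}:=(A^\mu)^{\GL_d}.
\]
This is a reduced quotient of $R^{\tau,\bv}$. Its closed points are those whose semi-simple representation has $N\in\cN_\mu$.

\subsection{Completed Rings of Invariants}
Let a connected reductive $E$-group $\Gamma$ act on an $E$-algebra $A'$ that is finitely generated over the Noetherian ring $A'^\Gamma$. Let $z$ be an $E$-point of $\Spec A'$. For an Artinian local $E$-algebra $B$ with residue field $E$, let $\Def_z(B)$ be the groupoid of $B$-points lifting $z$, modulo the kernel of $\Gamma(B)\to\Gamma(E)$. A \emph{function} on $\Def_z$ assigns an element of $B$ to each isomorphism class in $\Def_z(B)$, naturally in $B$.

\begin{lem}\label{lem:functions}
If $z$ has closed orbit and connected stabilizer, then the completion of $A'^\Gamma$ at the image of $z$ is the ring of functions on $\Def_z$.
\end{lem}

\begin{proof}
In characteristic $0$, the ring of functions is $(\widehat{A'}_z)^{\Lie\Gamma}$. Let $I$ be the ideal of the orbit and put $\fm=I^\Gamma$. The algebra $\bigoplus_n(I^n)^\Gamma$ is finitely generated over $A'^\Gamma$, so the ideals $(I^n)^\Gamma$ define the $\fm$-adic topology. The completion in question is thus $\varprojlim(A'/I^n)^\Gamma$.

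It remains to show that $P^\Gamma\to(\widehat P_z)^{\Lie\Gamma}$ is bijective for every finite equivariant $A'/I^n$-module $P$. The source is exact in $P$ and the target is left exact, so we may assume $n=1$. Then $P$ is a homogeneous vector bundle, and $P^\Gamma$ is the space of invariants of the stabilizer in the fiber at $z$. A formal section killed by $\Lie\Gamma$ is determined by its value at $z$. This value is invariant under the stabilizer, because the stabilizer is connected.
\end{proof}

\subsection{Filtered Weil-Deligne Representations}
Fix a closed point $x$ of $\Spec R$, with $V=\bigoplus V_i^{m_i}$ as in the introduction. Let $z\in\Spec A^\mu$ be a framing of $V$, and let $(W,r,N_0)=\WD(V)$. We assume that $E$ contains the images of all embeddings of $L$, and that the constituents of $r$ are absolutely irreducible.

By \cite{CF00}, the representations of $G_K$ that become semi-stable over $L$ are equivalent to the weakly admissible filtered $(\varphi,N,\Gal(L/K))$-modules. Weak admissibility is stable under extensions, so deformations to $B$ on the two sides correspond. Without its filtration, such a module is equivalent to a Weil-Deligne representation \cite[Prop.~4.1]{BS07}. For each $\iota:K\to E$, an extension of $\iota$ to $L$ and a power of $\varphi$ identify the $\iota$-component of $D_{\mathrm{dR}}$, functorially, with the space of this Weil-Deligne representation. So deforming $V$ amounts to deforming $(W,r,N_0)$ together with one filtration $\Fil_\iota$ of $W$ for each $\iota$. Let $\Fl$ be the corresponding product of partial flag varieties.

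Write $r(w)=r^{ss}(w)\exp(\deg(w)X_0)$, where $r^{ss}$ is semi-simple and $X_0$ is nilpotent and commutes with $r^{ss}$ and $N_0$ \cite[\S8.5]{Del73}. Put
\[
G=\Aut(r^{ss}),\qquad\fg=\End(r^{ss}),\qquad\fe=\Hom(r^{ss}(1),r^{ss}).
\]
No irreducible representation of the Weil group is isomorphic to a non-trivial Tate twist of itself. Passing to multiplicity spaces, we see that these data have the form considered in \S\ref{subsec:C}. Let $\Xi=\fe\cap\cN_\mu$, and consider the point
\[
y=(X_0,N_0,(\Fil_\iota))\in C_\Xi\times\Fl.
\]
Its stabilizer in $G$ is $H=\Aut(V)=\prod_i\GL_{m_i}$.

\begin{lem}\label{lem:def}
The groupoid $\Def_z$ for $\GL_d$ acting on $\Spec A^\mu$ is equivalent to the groupoid $\Def_y$ for $G$ acting on $C_\Xi\times\Fl$.
\end{lem}

\begin{proof}
First let $\mu=(d)$. A lift $(X,N)\in C(B)$ of $(X_0,N_0)$ defines the Weil-Deligne representation $(r^{ss}\exp(\deg\cdot X),N)$. Conversely, regard a deformation over $B$ as an $E$-linear representation and decompose it as above. The decomposition is functorial, hence $B$-linear. The multiplicity spaces of the semi-simple part are summands of a free $B$-module, so the semi-simple part is isomorphic to $r^{ss}\otimes_EB$. Isomorphisms respect semi-simple parts, so they come from $G(B)$. This gives the equivalence.

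It follows that the completed local rings at $z$ and $y$ become isomorphic after adjoining formal variables, compatibly with the condition $N\in\cN_\mu$. Passing to reduced subschemes commutes with completion of excellent rings and with adjoining formal variables. This gives the result for general $\mu$.
\end{proof}

Let $\fn=\bigoplus_\iota\End(W)/\Fil^0_\iota$ be the tangent space to $\Fl$. Write $W_i$ for the space of $\WD(V_i)$. The $H$-module $\fn$ is the sum of the $\Hom(E^{m_i},E^{m_j})^{\oplus a_{ij}}$.

\begin{lem}\label{lem:slope}
If $a_{ij}=0$, then the component of $\fe$ in $\Hom(W_i,W_j)$ is zero.
\end{lem}

\begin{proof}
The filtered module of $\Hom(V_i,V_j)$ is weakly admissible, and all its Hodge jumps are non-negative. Its part of smallest slope is killed by $N$, so is a subobject. Hence all its slopes are non-negative. But the elements of $\fe$ have slope $-1$.
\end{proof}

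\subsection{Slices and Blocks}
Each $V_b$ has its own data $G_b$, $\fe_b$, $\fn_b$, $H_b$ and $y_b$. We indicate their products over the \emph{non-trivial} blocks by a prime. Let $C'\subset\fg'\times\fe'$ be the commuting scheme and put $\Xi'=\Xi\cap\fe'$. Let $\bar H=\prod_bH_b/\bG_m$, the product again being over the non-trivial blocks. Let $m$ be the sum of the $m_i$ over the trivial blocks.

\begin{prop}\label{prop:model}
There is a smooth affine $\bar H$-stable locally closed subvariety $S'\subset\fg'\times\fe'\times\fn'$ through the fixed point $y'$ with the following properties.
\begin{enumerate}
\item The tangent bundle of $S'$ is $(\fh'\oplus\fe'\oplus\fn')\otimes\cO_{S'}$, equivariantly.
\item The map $G'\times S'\to\fg'\times\fe'$, given by projection and the action, is smooth.
\item Every non-trivial cocharacter of $\bar H$ has a positive weight on $\fn'$.
\item If $Z'\subset S'$ is the preimage of $C'_{\Xi'}$, then
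$\widehat R_x\cong\widehat\cO_{Z'\git\bar H,\,y'}[\![t_1,\dots,t_m]\!]$.
\end{enumerate}
\end{prop}

\begin{proof}
Split the filtrations on each $W_i$. This identifies $\fn$, $H$-equivariantly, with an open cell of $\Fl$ centered at $(\Fil_\iota)$. Choose an $H$-stable complement to the tangent space of $Gy$ in $\fg\oplus\fe\oplus\fn$. We take its block-diagonal part to be a sum of such complements for the individual blocks. The complement is isomorphic to $\fh\oplus\fe\oplus\fn$. Let $S$ be its translate through $y$, and let $Z\subset S$ be the preimage of $C_\Xi$.

The map $G\times^HS\to\fg\times\fe\times\Fl$ is \'etale at $(1,y)$. Since $H$ is reductive and fixes $y$, it becomes \'etale after we invert an $H$-invariant function on $S$ that does not vanish at $y$. We make such localizations freely. Then $Z$ is reduced, and the groupoid of $y$ for $H$ acting on $Z$ is equivalent to $\Def_y$. By Lemmas \ref{lem:functions} and \ref{lem:def}, $\widehat R_x\cong\widehat\cO_{Z\git H,\,y}$.

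Choose distinct integers $n_b$ with $n_b<n_{b'}$ whenever there is an arrow from $b$ to another block $b'$. Let $\lambda_0$ be the central cocharacter of $H$ with weight $n_b$ on $V_b$. Its weights on $\fh$ and $\fn$ are non-negative, and so are its weights on $\fe$ by Lemma \ref{lem:slope}. Therefore $Z^{\lambda_0}\to Z\git\lambda_0$ is an isomorphism. In particular $Z^{\lambda_0}$ is reduced and $Z\git H=Z^{\lambda_0}\git H$.

Before localization, $S^{\lambda_0}$ is the product of slices $S_b$ for the blocks. For a trivial block $\{i\}$ we have $\fn_b=0$, and $\fe_b=0$ by Lemma \ref{lem:slope}. So $S_b\cong\gl_{m_i}$ is subject to no equations, and its quotient is $\bA^{m_i}$. Let $S'$ be the product of the other $S_b$, localized so that (2) holds. Then (1) is clear. Near $y$, the schemes $Z^{\lambda_0}$ and $Z'\times\prod\gl_{m_i}$ are reduced and have the same points. This gives (4).

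For (3), lift the cocharacter to $H'$ and diagonalize it. In a non-trivial block, replace each vertex $i$ by $m_i$ copies, with an arrow from every copy of $i$ to every copy of $j$ when $a_{ij}>0$. The resulting graph is strongly connected. If there is no positive weight on $\fn_b$, the diagonal weights are non-increasing along its arrows. They are then constant, so the cocharacter is trivial in $H_b/\bG_m$.
\end{proof}

\section{Singularities of Potentially Semi-Stable Pseudodeformation Rings}

Fix $x$ and the model given by Proposition \ref{prop:model}. We extend scalars along an embedding $E\to\bC$ and drop the primes. Put
\[
\delta=\dim\fn+\dim H-\dim\bar H.
\]
Then $\delta+m$ is the number in Theorem B(2).

\subsection{The Cohen-Macaulay Property}\label{subsec:CM}
The pullback of a $G$-equivariant scheme or sheaf along the smooth map $G\times S\to\fg\times\fe$ is the product of $G$ with its restriction to $S$. Restriction to $S$ of equivariant objects is therefore exact, and it commutes with direct images and normalization. It also preserves smoothness, reducedness, codimension and the Cohen-Macaulay property. For an orbit $O\subset\Xi$, let $Z_O\subset S$ be the preimage of $C_O$, with normalization $\widetilde Z_O$.

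\begin{prop}\label{prop:invariants}
The modules $\cO(\widetilde Z_O)^{\bar H}$ and $(\omega_O|_S)^{\bar H}$ are Cohen-Macaulay of pure dimension $\delta$.
\end{prop}

\begin{proof}
Take $(Y,\Delta)$ as in \S\ref{subsec:koszul}, and let $Y_S=S\times_\fe Y$. This fiber product is transverse, so $Y_S$ is smooth, and it is projective over $S$. The kernel of $H\to\bar H$ acts trivially on $O$, hence on $Y$ and on its bundles of logarithmic forms. By Proposition \ref{prop:koszul}(1), the pullbacks of $\cK$ and $\cK(-\Delta)$ to $Y_S$ have direct images $\cO_{\widetilde Z_O}$ and $\omega_O|_S$. These are Cohen-Macaulay of pure dimension $\dim S-\dim\fe=\dim H+\dim\fn$. By Proposition \ref{prop:duality}, it suffices to show that the terms of the two complexes are small for $\bar H$.

Let $\lambda$ be a non-trivial cocharacter of $\bar H$ fixing $(s,u)\in Y_S$. By Proposition \ref{prop:model}(1), there is an isomorphism of $\lambda$-modules
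\[
T_{(s,u)}Y_S\cong T_uY\oplus\fh\oplus\fn.
\]
The weights of $T_uY(-\log\Delta)$ are those of $T_uY$, with the weights normal to $\Delta$ replaced by $0$. So every weight $k$ of the fiber of
\[
\Omega^a_Y(\log\Delta)\qquad\text{or}\qquad
\Omega^a_Y(\log\Delta)(-\Delta)\cong\textstyle\bigwedge^{\dim Y-a}T_Y(-\log\Delta)\otimes\omega_Y
\]
is minus the sum of some of the weights of $T_uY$. Thus $k\ge-\wt^+_\lambda(T_uY)$, and
\[
k+\wt^+_\lambda(T_{(s,u)}Y_S)\ \ge\ \wt^+_\lambda(\fh)+\wt^+_\lambda(\fn)\ >\ \wt^+_\lambda(\fh)=\wt^+_\lambda(\Lie\bar H).
\]
The strict inequality is Proposition \ref{prop:model}(3).
\end{proof}

\begin{proof}[Proof of Theorem A and of Theorem B(1), (2)]
By Proposition \ref{prop:koszul}(2), $\cO(Z)^{\bar H}$ has a finite filtration with graded pieces $(\omega_O|_S)^{\bar H}$. So it is Cohen-Macaulay of pure dimension $\delta$. By Proposition \ref{prop:model}(4), $R_x$ is Cohen-Macaulay of dimension $\delta+m$.

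Let $P$ be an irreducible component of $Z\git\bar H$. There is a connected component $Z_1$ of some $\widetilde Z_O$ such that $Z_1\git\bar H\to P$ is finite and surjective. The source is normal, and it is Cohen-Macaulay by Proposition \ref{prop:invariants}. The normalized trace exhibits the normalization of $\cO(P)$ as a direct summand of $\cO(Z_1)^{\bar H}$. Hence the normalization of $P$ is Cohen-Macaulay. As $x$ was arbitrary, so is the normalization of $R$.
\end{proof}

\subsection{The Pseudo-Rational Locus}\label{subsec:normal}

\begin{proof}[Proof of Theorem B(3)]
Write $(X_0,N_0)$ for the image of $y$ in $C_\Xi$. Suppose first that only one component of $C_\Xi$ passes through this point. It is the component of the orbit of $N_0$, so near this point $C_\Xi$ is a vector bundle over that orbit. Then $Z$ is smooth at the fixed point $y$, and becomes smooth after inverting an invariant function that does not vanish at $y$. By Boutot's theorem \cite{Bou87}, $Z\git\bar H$ has rational singularities at $y$. So $R_x$ is pseudo-rational, and in particular normal.

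Suppose next that two components $C_O$ and $C_{O'}$ pass through it. The closure of the image of $C_O$ in $\fg\git G$ determines $O$: at a general point, each eigenvalue occurs in exactly the degrees occupied by one indecomposable summand. Choose irreducible components of $Z_O$ and $Z_{O'}$ through $y$. By Proposition \ref{prop:model}(2), they dominate these two closures. Their images in $Z\git\bar H$ are therefore distinct. These images are closed, irreducible, and of dimension $\delta$ by Proposition \ref{prop:invariants}. So two components of $Z\git\bar H$ meet at $y$, and $R_x$ is neither normal nor pseudo-rational.

Both conditions are thus equivalent to the smoothness of $C_\Xi$ at $(X_0,N_0)$. For $\mu=(1^d)$ we have $C_\Xi=\fg$, which is smooth. For $\mu=(d)$ we have $C_\Xi=C$, and smoothness means that the map
\[
\fg\oplus\fe\to\fe,\qquad(X,N)\mapsto[X,N_0]+[X_0,N]
\]
is surjective. Under the trace pairing, the dual of its cokernel consists of the operators of degree $-1$ that commute with $X_0$ and $N_0$. This is the sum of the spaces $\Hom_\WD(\WD(V_b),\WD(V_b)(1))$ over the non-trivial blocks. For a trivial block, the same space vanishes by Lemma \ref{lem:slope}.
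\end{proof}

\begin{rem}
If no part of $\mu$ exceeds $2$, the normalization of $R^{\tau,\bv,\mu}$ is pseudo-rational. Indeed, each $O\subset\Xi$ is then an orbit of complexes, so it is spherical \cite{DCS81}. We may take $Y$ to be toroidal, and then $\fg\otimes\cO_Y\to T_Y(-\log\Delta)$ is surjective \cite{BB96}. Thus $\cZ$ is a vector bundle over $Y$, and Proposition \ref{prop:koszul}(1) says that $\widetilde C_O$ has rational singularities. Now apply Boutot's theorem to the direct summands found in \S\ref{subsec:CM}.
\end{rem}

\subsection{Example: Failure of Pseudo-Rationality after Normalization}\label{subsec:example}

\begin{proof}[Proof of Theorem C]
Let $W=\bigoplus_{i=1}^9M_i$, where $M_i=\bQ_p^8$. Let $\varphi$ act on $M_i$ by $p^{167-i}$, and let $N=0$. Choose $8\times8$ matrices $\alpha_1,\dots,\alpha_9$ with pairwise invertible differences, such that $\alpha_1=0$, $\alpha_2=1$, $\alpha_3=2$, and $\alpha_4,\alpha_5$ generate the matrix algebra. Put
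\[
F=\{(u+\alpha_iv)_i: u,v\in\bQ_p^8\}\subset W.
\]
Filter $W$ with jumps $0$ and $729$, where $\Fil^{729}=F$. Then $t_N(W)=72\cdot162=16\cdot729=t_H(W)$.

After any extension of coefficients, a $\varphi$-stable subspace has the form $W'=\bigoplus M'_i$. Put $F'=F\cap W'$. The projections $F\to M_i\oplus M_j$ are bijective, so $\dim F'\le\dim M_i'+\dim M_j'$ for $i\ne j$. Averaging over all pairs gives
\begin{equation}\label{eq:stable}
9\dim F'\le2\dim W'.
\end{equation}
Suppose that equality holds. Then the $M'_i$ all have the same dimension, and each $F'\to M'_i\oplus M'_j$ is bijective. Hence $M'_i=(1-\alpha_i)M'_1+\alpha_iM'_2$. The case $i=3$ gives $M'_1=M'_2$. The cases $i=4,5$ show that this subspace is stable under $\alpha_4$ and $\alpha_5$. So $W'=0$ or $W'=W$.

For every other $W'$, the inequality \eqref{eq:stable} is strict, and
\[
t_H(W')=729\dim F'\le162\dim W'-81<162\dim W'-80\le t_N(W').
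\]
The last step uses $t_N(W')=162\dim W'+\sum_i(5-i)\dim M_i'$. By \cite{CF00}, $W$ comes from an absolutely irreducible crystalline representation $V$ of $G_{\bQ_p}$.

Let $\Db$ and $\bv$ be the residual pseudorepresentation and the Hodge type of $V$, and let $x\in\Spec R^{\tau,\bv}$ be the corresponding point. There is a single block. It is non-trivial, and $\bar H=1$. By Proposition \ref{prop:model}, $\widehat R_x\cong\widehat\cO_{Z,y}$, and there is a smooth map from $G\times Z$ to the scheme $C$ of Proposition \ref{prop:nonrational} that sends $(1,y)$ to $(0,0)$. By that proposition, the normalization of $R^{\tau,\bv}$ is not pseudo-rational at some point over $x$.
\end{proof}

\end{document}
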